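\documentclass[12pt,aps,prd,preprint,tightenlines,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{slashed}
\allowdisplaybreaks
\def\BtoXctaunu{\bar B\to X_c\tau^-\bar\nu_\tau}
\def\MSb{\overline{\rm MS}}
\def\cB{{\cal B}}
\def\cN{{\cal N}}
\def\cR{{\cal R}}
\def\cE{{\cal E}}
\def\cL{{\cal L}}

\begin{document}

\title{New physics in inclusive semitauonic $B$ decays beyond one loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate QCD corrections beyond one loop to the $q^2$ spectrum of $\BtoXctaunu$ for general scalar, pseudoscalar, vector and tensor New Physics (NP) operators. All interference terms are included, and the dependence on $m_c$ and $m_\tau$ is exact. We obtain the terms of order $\alpha_s^{n+1}\beta_0^n$ for every $n$, and the complete fermionic $\mathcal O(\alpha_s^2)$ correction with massive charm and bottom loops. The result is one explicit formula containing at most two-fold integrals of elementary functions. We show that the leading renormalon cancels for each operator. At zero recoil we give closed expressions. There the $\alpha_s^2\beta_0$ terms change the scalar and tensor contributions by about $+6\%$ and $-4\%$.
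\end{abstract}

\maketitle

\section{Introduction}

The measured ratios $R(D^{(*)})$ have been above their Standard Model (SM) values for more than a decade \cite{HFLAV}. If this excess comes from new physics (NP) in $b\to c\tau^-\bar\nu_\tau$, the same operators must affect the inclusive ratio
\begin{equation}
R(X_c)=\frac{\Gamma(\BtoXctaunu)}{\Gamma(\bar B\to X_c\ell^-\bar\nu_\ell)},\qquad \ell=e,\mu ,
\end{equation}
which can be predicted without form factors. Belle II has measured the inclusive ratio \cite{BelleII}, so it is useful to know the NP contributions with an accuracy close to that of the SM one.

In the SM, the $\alpha_s^2\beta_0$ correction to the $\tau$ mode was found in \cite{Lu}. Terms of order $\alpha_s^{n+1}\beta_0^n$ were studied for light leptons in \cite{BBB,Aquila}. The rate and the $q^2$ spectrum are now known at $\mathcal O(\alpha_s^2)$ \cite{Biswas,Herren}, and the power corrections through $1/m_b^3$ are known at $\mathcal O(\alpha_s)$ \cite{Moreno}.

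Less is known for NP. Extending earlier work on scalar \cite{Grossman} and tensor \cite{CDF} couplings, Kamali \cite{Kamali} obtained the $1/m_b^2$ corrections for the general Hamiltonian, with the NP terms at tree level. The $1/m_b^3$ terms followed in \cite{CDL,FRV,Carvunis1}. One-loop corrections were studied in \cite{Celis,FRV}, and Carvunis and Finauri \cite{Carvunis2} have given them analytically for all the structure functions. Higher orders exist for related decays into a massless quark, such as $t\to bW$ \cite{CM} and $b\to s\gamma$ \cite{Bieri,Blokland}. For the NP contributions to $\BtoXctaunu$ we know of no result beyond one loop.

In this work we calculate, for every NP term in the $q^2$ spectrum, all the fermionic corrections at $\mathcal O(\alpha_s^2)$ and the terms with the highest power of $n_f$ at each higher order. The spectrum depends on eight hadronic functions, and SM calculations determine only two combinations of them. We use the standard method of inserting quark loops in the gluon line \cite{SV,BBB2,Beneke}. It was applied to the virtual vector and axial $b\to c$ vertices in \cite{NS}, and to general heavy-to-light currents in \cite{BG}.

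Section \ref{sec:incl} describes the calculation and gives the result. Section \ref{sec:num} contains numerical values, and section \ref{sec:concl} our conclusions. The derivations and checks are in the appendices.

\section{Inclusive B decay}
\label{sec:incl}

We use the Hamiltonian of \cite{Kamali},
\begin{align}
{\cal H}_{eff}=\frac{G_FV_{cb}}{\sqrt2}\Big\{&\bar c\gamma_\mu(c_V-c_A\gamma_5)b\;\bar\tau\gamma^\mu(1-\gamma_5)\nu_\tau
+\bar c(g_S+g_P\gamma_5)b\;\bar\tau(1-\gamma_5)\nu_\tau\nonumber\\
&+g_T\,\bar c\sigma^{\mu\nu}(1-\gamma_5)b\;\bar\tau\sigma_{\mu\nu}(1-\gamma_5)\nu_\tau\Big\}+h.c.,
\end{align}
where $c_{V,A}=1+g_L\pm g_R$. The operators and $a=\alpha_s/4\pi$ are renormalized in the $\MSb$ scheme at a scale $\mu$, with anticommuting $\gamma_5$. We write $M$ and $m$ for the pole masses of the $b$ and $c$ quarks, and $\bar m_{b,c}$ for their $\MSb$ masses.

At leading power the decaying $b$ quark is on shell. Let $S$, $V^\mu$ and $T^\mu$ be the matrix elements $\langle X|\bar c\,\Gamma b|b\rangle$ for $\Gamma=1$, $\gamma^\mu$ and $\frac12[\gamma^\mu,\slashed q]$. We define
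\begin{equation}
(H_S,H_V,H_T,H_I)=2\pi M^2\sum\int d\Phi\,\big(|S|^2,\;-V\cdot V^*,\;-T\cdot T^*,\;-{\rm Re}\,V\cdot T^*\big).
\end{equation}
Here $d\Phi$ is the phase space of $X$ and a particle of momentum $q$. The sum runs over the states $X$ and all spins, and the color of the $b$ quark is averaged. The currents with $\gamma_5$ follow from the rotation $c\to\gamma_5c$, which reverses the sign of the charm mass. We therefore allow $m$, and with it $\bar m_c$, to have either sign.

After the angular integration the lepton tensor depends only on $q$, so the $J=0$ and $J=1$ parts of the currents do not interfere. Currents of opposite parity do not interfere either, since no pseudoscalar can be built from $q$ and the $b$ momentum. The longitudinal vector current is fixed by $q\cdot V=\bar\delta\,S$, with $\bar\delta=\bar m_b-\bar m_c$. The leptonic weights do not depend on QCD and are the same as in the exclusive modes \cite{Sakaki}. To all orders in $\alpha_s$ one therefore has
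\begin{equation}
\frac{d\Gamma}{dq^2}=\frac{G_F^2|V_{cb}|^2}{96\pi^3M^3}\Big(1-\frac{m_\tau^2}{q^2}\Big)^2
\Big[F(c_V,g_S,g_T;m)+F(c_A,g_P,-g_T;-m)\Big],
\label{rate}
\end{equation}
where
\begin{align}
F(c,s,t;m)={}&\frac32q^2\Big|s+c\,\frac{m_\tau\bar\delta}{q^2}\Big|^2H_S
+\Big(q^2+\frac{m_\tau^2}2\Big)|c|^2\Big(H_V+\frac{\bar\delta^2}{q^2}H_S\Big)\nonumber\\
&+8\Big(1+\frac{2m_\tau^2}{q^2}\Big)|t|^2H_T+12\,m_\tau\,{\rm Re}(ct^*)\,H_I .
\end{align}
By reparametrization invariance, the kinetic energy correction multiplies Eq.~(\ref{rate}) by $1+\lambda_1/2M^2$ at every order in $\alpha_s$ \cite{Manohar,FMV}. The other power corrections \cite{Kamali,CDL} are added to it.

We use the abbreviations
\begin{gather}
Y=M^2+m^2-q^2,\qquad Z=M^2-m^2,\nonumber\\
\Sigma=Y+2Mm,\qquad \Delta=Y-2Mm,\qquad \Lambda=\sqrt{\Sigma\Delta}.
\end{gather}
At tree level $H_i=\Lambda h_i$, with
\begin{equation}
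h_S=\tfrac12\Sigma,\quad h_V=Y-4Mm,\quad h_T=\tfrac12\Delta\big[2(M+m)^2+q^2\big],\quad h_I=\tfrac32(M+m)\Delta .
\end{equation}
Eq.~(\ref{rate}) then reproduces the nine parton-level terms of \cite{Kamali}.

Now consider the diagrams with one gluon that carries $n$ massless quark loops. Their coefficient of $n_f^n$ is gauge invariant and exact. As usual we express it through $\beta_0=11-\frac43T_Fn_f$, which also gives an estimate of the non-fermionic terms. These diagrams are generated by the one-gluon correction with the propagator $1/(-k^2)$ replaced by $1/(-k^2)^{1+u}$ \cite{Beneke}. We call this correction $C_Fa\,\cB_i(u)$. It is evaluated in four dimensions, with on-shell mass and field renormalization. Then
\begin{align}
H_i&=\Lambda h_i+C_Fa\sum_{n\ge0}(\beta_0a)^n\,c_{i,n},\nonumber\\
c_{i,n}&=\frac{d^n}{du^n}\Big[(e^{5/3}\mu^2)^u\cB_i(u)+\Lambda h_i\frac{g_{i,0}}{u}\Big]_{u=0}+\Lambda h_i\frac{g_{i,n+1}}{n+1}.
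\label{series}
\end{align}
The constants $g_{i,n}$ come from the $\MSb$ counterterms of the currents. Differentiating Eq.~(\ref{series}) gives $d\ln H_i/d\ln\mu^2=-C_Fa\,G_i(\beta_0a)$, with $G_i(b)=\sum_ng_{i,n}b^n$. They are therefore fixed by the known large-$\beta_0$ anomalous dimensions \cite{BG},
\begin{gather}
G_S=-2(3+2b)\,\omega,\qquad G_V=0,\qquad G_T=2G_I=2(1+2b)\,\omega,\nonumber\\
\omega=\frac{\Gamma(4+2b)}{3\,\Gamma(1-b)\Gamma^2(2+b)\Gamma(3+b)}=1+\frac b6-\frac{13}{12}b^2+\dots
\end{gather}

The quantity to be calculated is $\cB_i(u)$. We give its virtual and real parts in turn; they are derived in appendices \ref{app:tr} and \ref{app:int}. Define
\begin{equation}
\cN(u)=\frac{\Gamma(1+u)\Gamma(1-2u)}{\Gamma(3-u)},\qquad
I_j=\int_0^1d\xi\,\big[\xi m^2+(1-\xi)M^2-\xi(1-\xi)q^2\big]^{j-1-u},
\end{equation}
and let $m^{n-2u}$ stand for $m^n|m|^{-2u}$. The virtual part is $\Lambda\cN v_i/u$, where
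\begin{align}
v_i={}&2h_i\Big[(1-u)(2-u)YI_0+(1-2u+3u^2)(M^{-2u}+m^{-2u})\Big]+(1-2u)e_i\nonumber\\
&+2(2-u)\Big[(1-2u)\ell_iI_1-M^{1-2u}\frac{\partial h_i}{\partial M}-m^{1-2u}\frac{\partial h_i}{\partial m}\Big].
\label{virt}
\end{align}
The coefficients are
\begin{align}
\ell_S&=(M+m)^2,& e_S&=0,\nonumber\\
\ell_V&=2(q^2-\Delta),& e_V&=8\big[(3-2u)I_2-M^{2-2u}-m^{2-2u}\big],\nonumber\\
\ell_T&=q^2(2q^2+M^2+m^2+6Mm),& e_T&=0,\nonumber\\
\ell_I&=(M+m)\big[4q^2-(M-m)^2\big],& e_I&=\Delta\,(M^{1-2u}+m^{1-2u}).
\end{align}

The real part is built from the emission of a gluon with virtuality $k^2=\kappa$. Let $p$ and $p'$ be the $b$ and $c$ momenta, and put $x=M^2-(p-k)^2$ and $z=(p'+k)^2-m^2$. The squared amplitudes are
\begin{equation}
\cR_i=h_i\,\cE+\frac{2\kappa\ell_i+D_i}{xz},\qquad
\cE=\frac{4Y}{xz}-\frac{4m^2+2\kappa}{z^2}-\frac{4M^2+2\kappa}{x^2}+\frac4x-\frac4z ,
\label{real}
\end{equation}
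with
\begin{align}
D_S&=(x-z)^2,\nonumber\\
D_V&=4\kappa(\kappa+x-z)+2(x^2+z^2),\nonumber\\
D_T&=q^2(x-z)^2+2Z(x+z)(2\kappa+x-z)-4xz(\kappa+x-z),\nonumber\\
D_I&=(M+m)(x-z)^2+2(M-m)(x+z)(2\kappa+x-z).
\end{align}
Let $\hat\cR_i$ be $\cR_i$ with each explicit power $\kappa^j$ multiplied by $u/(u-j)$. In units $M=1$, and with $\bar y=1-y$, define
\begin{equation}
f_i(x)=x\int_0^1dy\,\frac{\partial z}{\partial y}\Big(\frac{1-yx}{y\bar y}\Big)^u\,\hat\cR_i .
\label{fdef}
\end{equation}
The integrand is evaluated at
\begin{equation}
\kappa=\frac{y\bar y\,x^2}{1-yx},\qquad z=r\bar yx+\frac{m^2yx}{r(1-yx)}+\kappa ,
\label{arc}
\end{equation}
where $r$ is the smaller root of $m^2/r+q^2/(1-r)=1-x$. The range of $x$ ends at $x_m=1-(|m|+\sqrt{q^2})^2$. Our main result is
\begin{equation}
\boxed{\;\cB_i(u)=\Lambda\frac{\cN(u)}{u}v_i+\frac{\sin\pi u}{\pi u}\bigg[-\frac{x_m^{-2u}}{2u}f_i(0)+\int_0^{x_m}\frac{dx}{x^{1+2u}}\big(f_i(x)-f_i(0)\big)\bigg]\;}
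\label{main}
\end{equation}
The integrals converge for ${\rm Re}\,u<1/2$ and can be differentiated under the integral sign. Eqs.~(\ref{series}) and (\ref{main}) thus give each coefficient $c_{i,n}$ as a finite integral of elementary functions. The one-loop term is $n=0$, and $n=1$ is the $\alpha_s^2\beta_0$ term.

The same function gives the effect of a quark mass $m_f$ in the loop. As in \cite{BG}, we subtract the massless loop, so that no further renormalization is needed. The difference multiplies the gluon propagator by
\begin{equation}
8T_Fa\int_0^1dy\,y\bar y\,\ln\Big(1+\frac{m_f^2}{-y\bar yk^2}\Big).
\end{equation}
We insert $\ln(1+X)=\int\frac{du}{2\pi i}\frac{\pi X^u}{u\sin\pi u}$ and integrate over $y$, which gives
\begin{equation}
\delta_fH_i=8C_FT_Fa^2\int\frac{du}{2\pi i}\,\frac{\pi}{u\sin\pi u}\,\frac{\Gamma^2(2-u)}{\Gamma(4-2u)}\,m_f^{2u}\,\cB_i(u),\qquad 0<{\rm Re}\,u<\tfrac12 .
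\label{mass}
\end{equation}
The only other quark loop at this order contains both weak currents. Its semileptonic cuts leave a $b$ quark in the final state, so they vanish. In the five-flavor theory, the complete $\mathcal O(\alpha_s^2)$ term proportional to $T_F$ is therefore
\begin{equation}
-\tfrac{20}3\,C_FT_Fa^2\,c_{i,1}+\delta_cH_i+\delta_bH_i .
\end{equation}

The ratio $M/\bar m_b$, and likewise $m/\bar m_c$, is given by Eqs.~(\ref{series}) and (\ref{mass}) with the replacements $\Lambda h_i\to1$, $G_i\to G_S/2$ and $\cB_i\to6(1-u)\cN M^{-2u}/u$ \cite{BB,BBB2}. The leading infrared renormalon of either pole mass is then $4/(1-2u)$. In appendix \ref{app:chk} we show that, for each $i$,
\begin{equation}
\frac{\cB_i(u)}{M^3}\;\simeq\;-\frac4{1-2u}\Big(\frac\partial{\partial M}+\frac\partial{\partial|m|}\Big)\frac{\Lambda h_i}{M^3}\qquad(u\to\tfrac12).
\label{ren}
\end{equation}
This pole cancels when the rate is written in terms of short-distance masses. The cancellation is expected from the absence of $1/m_b$ corrections \cite{BSUV,BBZ}, and it tests our result at general values of $m$ and $q^2$.

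For $m=q^2=0$, Eq.~(\ref{main}) reproduces the two-loop light-quark terms of $t\to bW$ \cite{CM} and $b\to s\gamma$ \cite{Blokland}. This is also shown in appendix \ref{app:chk}.

\section{Numerical Results}
\label{sec:num}

The ratio $R(X_c)$ is the integral of Eq.~(\ref{rate}) over $m_\tau^2<q^2<(M-|m|)^2$, divided by the same expression with $m_\tau$ and the NP couplings set to zero. We have not carried out this integration numerically. To show the size of the new terms we use the zero-recoil point $q^2=(M-m)^2$, with $m>0$, where closed expressions exist. The OPE does not describe the spectrum locally at this point, so the numbers below are not predictions for the integrated rate.

Near zero recoil the real part of Eq.~(\ref{main}) is suppressed by $\Delta^{1-2u}$ relative to $\Lambda$, and it drops out at each order in $u$. The spectrum is dominated by the four $S$-wave functions $H_S(m)$, $H_V(-m)$, $H_T(-m)$ and $H_I(-m)$. The integrals become $I_j=(M^s-m^s)/[s(M-m)]$, with $s=2j-1-2u$, and Eq.~(\ref{virt}) gives
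\begin{gather}
\frac{\cB_i}{\Lambda h_i}=\frac{\cN(u)}{u(1+2u)}\big(A_+X_++A_-X_-\big),\label{zero}\\
X_+=m^{-2u}+M^{-2u},\qquad X_-=\frac{M+m}{M-m}\big(m^{-2u}-M^{-2u}\big).\nonumber
\end{gather}
The polynomials $A_\pm$ are listed in table \ref{tab}. The table also gives the first three coefficients in
\begin{equation}
\frac{H_i}{\Lambda h_i}=1+r_1\frac{\alpha_s}\pi+r_2\,\beta_0\Big(\frac{\alpha_s}\pi\Big)^2+r_3\,\beta_0^2\Big(\frac{\alpha_s}\pi\Big)^3+\dots,
\end{equation}
which follow from the Taylor series of Eq.~(\ref{zero}).

\begin{table}[h]
\begin{tabular}{|l|c|c||r|r|r|}
\hline
Function & $A_+$ & $A_-$ & $r_1$ & $r_2$ & $r_3$\\ \hline
Scalar, $H_S(m)$ & $6-6u+12u^3$ & $-12u+6u^2$ & $1.075$ & $1.547$ & $0.617$\\ \hline
Axial, $H_V(-m)$ & $-16u+4u^2+12u^3$ & $6-2u+2u^2$ & $-0.861$ & $-0.550$ & $-0.648$\\ \hline
Tensor, $H_T(-m)$ & $-2-18u+8u^2+12u^3$ & $8-2u^2$ & $-0.173$ & $-0.993$ & $-0.844$\\ \hline
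Axial--tensor, $H_I(-m)$ & $-1-17u+6u^2+12u^3$ & $7-u$ & $-0.517$ & $-0.771$ & $-0.746$\\ \hline
\end{tabular}
\caption{Corrections at zero recoil. The numbers are for $m/M=0.3$ and $\mu=M$.}
\label{tab}
\end{table}

The last row is the average of the two above it. This is required, because a single axial and a single tensor amplitude survive at this point, and it checks three separate traces against each other. The values of $r_1$ agree with the one-loop coefficients in \cite{BLPR}. The axial row gives the known BLM scale $0.51\sqrt{Mm}$ \cite{Neubert}. The bracket in Eq.~(\ref{zero}) vanishes at $u=1/2$, so these coefficients are not enhanced by the pole mass renormalon.

For $\alpha_s=0.22$ and $\beta_0=25/3$, the three successive corrections are
\begin{equation}
\begin{array}{lrrr}
\text{scalar:}&+7.5\%,&+6.3\%,&+1.5\%,\\
\text{axial:}&-6.0\%,&-2.2\%,&-1.5\%,\\
\text{tensor:}&-1.2\%,&-4.1\%,&-2.0\%.
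\end{array}
\end{equation}
For the tensor operator the $\alpha_s^2\beta_0$ term is more than three times the one-loop term. For the scalar operator it has the opposite sign to the axial (SM) one. The SM correction therefore cannot be used as a common factor for the NP terms.

\section{Conclusions}
\label{sec:concl}

We have extended the NP contributions to the $q^2$ spectrum of $\BtoXctaunu$ beyond one loop, for all operators and with the exact dependence on the masses. Eqs.~(\ref{series}) and (\ref{main}) give the terms of order $\alpha_s^{n+1}\beta_0^n$ for all $n$, and Eq.~(\ref{mass}) completes the fermionic part at $\mathcal O(\alpha_s^2)$. The same formulas give these corrections to the coefficient of $\lambda_1$, and they apply to light leptons as well. At zero recoil the $\alpha_s^2\beta_0$ terms for the scalar and tensor operators are $4$--$6\%$ in size. The remaining non-fermionic two-loop terms, and the $\mathcal O(\alpha_s)$ corrections to the NP coefficients of $\lambda_2$, are not calculated here.

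\appendix

\section{The one-gluon distributions}
\label{app:tr}

The $k^\alpha k^\beta$ part of the gluon propagator cancels in the sum of the diagrams, so we use Feynman gauge. The interference of the two emission amplitudes and the vertex correction involve the same trace,
\begin{gather}
N_i=\tfrac14{\rm Tr}\big[X'^\alpha\,\cL_i(X_\alpha)\big],\\
X_\alpha=(\slashed P+\tfrac12\slashed k+M)\gamma_\alpha(\slashed P-\tfrac12\slashed k+M),\qquad
X'^\alpha=(\slashed P'-\tfrac12\slashed k+m)\gamma^\alpha(\slashed P'+\tfrac12\slashed k+m),\nonumber
\end{gather}
where $P=p-k/2$ and $P'=P-q$. The maps $\cL_i$ contain the two currents:
\begin{gather}
\cL_S(X)=X,\qquad \cL_V(X)=-\gamma^\mu X\gamma_\mu,\nonumber\\
\cL_T(X)=q^2X-\gamma^\mu\slashed qX\slashed q\gamma_\mu,\qquad \cL_I(X)=\slashed qX-\gamma^\mu X\slashed q\gamma_\mu .
\end{gather}
For $i=I$ the two assignments of the currents must be averaged, which keeps the part even under $k\to-k$.

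We label real emission by $\epsilon=+1$ and the vertex by $\epsilon=-1$. For the vertex we define $z=m^2-(p'-k)^2$. In both cases $2P\cdot k=x$, $2P'\cdot k=z$, and
\begin{gather}
\mu_b\equiv M^2-P^2+\tfrac\kappa4=\tfrac12(\kappa+x),\qquad \mu_c\equiv m^2-P'^2+\tfrac\kappa4=\tfrac12(\kappa-\epsilon z),\nonumber\\
W\equiv2P\cdot P'=Y+\tfrac\kappa2-\mu_b-\mu_c,\qquad \eta\equiv q\cdot k=\tfrac12(x-z),\qquad\sigma\equiv\tfrac12(x+z),\nonumber\\
\xi_b\equiv2q\cdot P=\zeta+q^2,\qquad\xi_c\equiv2q\cdot P'=\zeta-q^2,\qquad\zeta=Z-\mu_b+\mu_c .
\end{gather}
In terms of antisymmetrized products of $n=0,1,2,3$ Dirac matrices, denoted by $\wedge$,
\begin{equation}
X_\alpha=2MP_\alpha+\big(2P_\alpha\slashed P-\tfrac12k_\alpha\slashed k+\mu_b\gamma_\alpha\big)+M\,\slashed k\wedge\gamma_\alpha+\slashed k\wedge\gamma_\alpha\wedge\slashed P .
\end{equation}
The substitution $(P,M,\mu_b,k)\to(P',m,\mu_c,-k)$ gives $X'^\alpha$. The traces of the parts with equal $n$ are
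\begin{gather}
n_0=2MmW,\qquad n_1=W^2-\tfrac14(x^2+z^2-\kappa^2)+2m^2\mu_b+2M^2\mu_c,\nonumber\\
n_2=3Mm\kappa,\qquad n_3=\kappa W-\tfrac12xz .
\end{gather}

On a term of rank $n$, $\cL_V$ is the factor $(-1)^n(2n-4)$. The map $\cL_T$ is the factor $(2n-3)q^2$ on components orthogonal to $q$, and $(5-2n)q^2$ on components containing $\slashed q$. The map $\cL_I$ gives $(-1)^n(3-2n)$ times the rank $n+1$ part of $X\slashed q$, plus $(-1)^n(5-2n)$ times its rank $n-1$ part. Hence
\begin{align}
N_S&=n_0+n_1+n_2+n_3,\qquad N_V=-4n_0+2n_1-2n_3,\nonumber\\
N_T&=q^2(-3n_0-n_1+n_2-n_3)+n_\parallel+n_\perp,\nonumber\\
N_I&=M\big[\xi_c(3W-\kappa)+3\mu_c\xi_b+\eta(z-\tfrac32x)\big]-m\big[\xi_b(3W-\kappa)+3\mu_b\xi_c+\eta(x-\tfrac32z)\big].
\end{align}
Here $n_\parallel$ comes from the rank-one components along $q$. The term $n_\perp$ comes from the rank-three components orthogonal to $q$, and equals four times the Gram determinant of $k,P,q$:
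\begin{align}
n_\parallel&=2\xi_b\xi_cW-\eta(\xi_bx+\xi_cz)+2\mu_b\xi_c^2+2\mu_c\xi_b^2+\eta^2(\kappa-2\mu_b-2\mu_c)+4q^2\mu_b\mu_c,\nonumber\\
n_\perp&=(\kappa q^2-\eta^2)(2W+q^2)-\kappa\zeta^2-q^2\sigma^2+2\sigma\zeta\eta .
\end{align}
Expanding in $x$, $z$ and $\kappa$, all four traces take the form
\begin{equation}
N_i=2Yh_i+\kappa\ell_i+x(m\partial_m-2)h_i-\epsilon z(M\partial_M-2)h_i+N_i',
\label{Nform}
\end{equation}
with the quadratic terms
\begin{equation}
\begin{array}{l|l|l}
&\epsilon=+1&\epsilon=-1\\ \hline
N'_S&-xz&0\\
N'_V&2\kappa(\kappa+x-z)&2\kappa(\kappa+x+z)+2xz\\
N'_T&(2Y+3q^2)xz&0\\
N'_I&(M-m)\kappa\sigma+2(M+m)xz-\frac12(Mz^2+mx^2)\quad&M\eta(\kappa+z)-m\eta(\kappa+x)
\end{array}
\end{equation}

For the square of the emission from the charm quark, put $A=p'+k$ and use
\begin{equation}
(\slashed A+m)\gamma^\alpha(\slashed p'+m)\gamma_\alpha(\slashed A+m)=(4m^2+2\kappa)(\slashed A+m)-2z(\slashed k-m).
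\end{equation}
One quarter of its trace with $\cL_i(\slashed p+M)$ is $N^c_i=(4m^2+2\kappa)h_i+2zm\,\partial_mh_i+z\,d_i$, where
\begin{align}
d_S&=-x,\qquad d_V=-2x,\qquad d_I=-3\kappa(M-m)-3Mx+3(M+m)z,\nonumber\\
d_T&=-4\kappa Z-(2Z+q^2)x+2z(M^2+m^2+q^2+\kappa+x-z).
\end{align}
The corresponding term $N^b_i$ for the $b$ quark follows from $M\leftrightarrow m$, $x\leftrightarrow-z$. The sum $\cR_i=2N_i/(xz)-N^c_i/z^2-N^b_i/x^2$ is Eq.~(\ref{real}).

As a check, take all particles at rest. The emission amplitudes then reduce to Pauli matrices. With $\alpha=1/(2m+\sqrt\kappa)$ and $\beta=1/(2M-\sqrt\kappa)$ they give $\cR_S=0$ and
\begin{gather}
\cR_V=6Mm(3\alpha^2+3\beta^2-2\alpha\beta),\qquad \cR_T=6Mmq^2(3\alpha^2+3\beta^2+2\alpha\beta),\nonumber\\
\cR_I=18Mm\sqrt{q^2}\,(\alpha^2-\beta^2).
\end{gather}
For $(M,m,\kappa,q^2)=(4,1,1,4)$, both these expressions and Eq.~(\ref{real}) give $441\,(\cR_S,\cR_V,\cR_T,\cR_I)=(0,3168,20736,5760)$.

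\section{Loop and phase space integrals}
\label{app:int}

The vertex contributes $\Lambda\cN\langle N_i\rangle/u$ to $\cB_i$, where $\epsilon=-1$ and
\begin{equation}
\langle\phi\rangle=-\frac{2u}{\cN}\int\frac{d^4k}{i\pi^2}\,\frac{\phi}{(-k^2)^{1+u}\,xz}.
\end{equation}
Feynman parameters give, by analytic continuation in $n$,
\begin{align}
\int\frac{d^4k}{i\pi^2}\frac1{(-k^2)^nxz}&=\frac{\Gamma(n)\Gamma(2-2n)}{\Gamma(2-n)}\,I_{1+u-n},\nonumber\\
\int\frac{d^4k}{i\pi^2}\frac1{(-k^2)^nx}&=\frac{\Gamma(n-1)\Gamma(3-2n)}{\Gamma(3-n)}\,M^{2-2n}.
\end{align}
In the second integral, a numerator $z=2p'\cdot k-\kappa$ can be replaced by $Y(x+\kappa)/2M^2-\kappa$. Scaleless integrals vanish. Therefore
\begin{align}
\langle1\rangle&=(1-u)(2-u)I_0,&\langle z\rangle&=-2(2-u)M^{-2u},\nonumber\\
\langle\kappa\rangle&=2(1-2u)(2-u)I_1,&\langle\kappa z\rangle&=-4(1-2u)M^{2-2u},\nonumber\\
\langle\kappa^2\rangle&=4(1-2u)(3-2u)I_2,&\langle z^2\rangle&=-2(1-2u)(Y-2M^2)M^{-2u}.
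\end{align}
Also $\langle xz\rangle=0$, and the integrals with $z\to x$ follow from $M\leftrightarrow m$. The on-shell field renormalization of a quark of mass $M$ is $-6(1-u^2)\cN M^{-2u}/u$ \cite{BB,NS}. Thus
\begin{equation}
v_i=\langle N_i\rangle-6(1-u^2)(M^{-2u}+m^{-2u})h_i ,
\end{equation}
and Eq.~(\ref{Nform}) turns this into Eq.~(\ref{virt}). One finds $v_V=0$ at $m=M$, $q^2=0$, as current conservation requires.

For the real part we take $-1<u<0$ and write
\begin{equation}
\frac1{(-k^2)^{1+u}}=-\frac{\sin\pi u}\pi\int_0^\infty\frac{d\kappa\,\kappa^{-1-u}}{\kappa-k^2}.
\end{equation}
The three-body phase space is $dx\,dz/(128\pi^3M^2)$, so the contribution to $\cB_i$ is
\begin{equation}
-\frac{\sin\pi u}\pi\int dx\int d\kappa\,\kappa^{-1-u}\int dz\,\cR_i .
\label{ps}
\end{equation}
At fixed $x$ and $\kappa$, $z$ is linear in the cosine of the angle between $p'$ and $k$ in the rest frame of $p-k$. Its limits are the two collinear configurations. Use light-cone components with $p^+=p^-=M=1$. The collinear configurations are
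\begin{equation}
k^+=yx,\qquad k^-=\frac{\bar yx}{1-yx},\qquad p'^+=r(1-yx),\qquad p'^-=\frac{m^2}{p'^+}.
\end{equation}
The condition that the lepton pair has mass squared $q^2$ is the equation for $r$. The invariants $\kappa(y)$ and $z(y)$ are those of Eq.~(\ref{arc}).

As $y$ goes from 0 to 1, $\kappa(y)$ rises from zero to its kinematic maximum and falls back to zero. The two solutions $y_1<y_2$ of $\kappa(y)=\kappa$ differ by $k^+\leftrightarrow k^-$. For the smaller root $r$, the gluon is parallel to the charm quark at $y_1$ and antiparallel at $y_2$. So $z(y_1)$ and $z(y_2)$ are the lower and upper limits, and for any function $\phi$,
\begin{equation}
\int dz\,\phi(z)=\int_0^1dy\,\frac{\partial z}{\partial y}\,\phi(z(y))\,\theta\big(\kappa(y)-\kappa\big).
\end{equation}
The $\kappa$ integral in Eq.~(\ref{ps}) is now elementary, and it turns $\kappa^j$ into $\frac{\sin\pi u}{\pi(u-j)}\kappa(y)^{j-u}$. The real part is therefore $\frac{\sin\pi u}{\pi u}\int_0^{x_m}dx\,x^{-1-2u}f_i(x)$. The function $f_i$ is regular at $x=0$. Subtracting and adding $f_i(0)$ continues the integral to ${\rm Re}\,u<1/2$ and gives Eq.~(\ref{main}).

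As $x\to0$ we have $z/x\to\bar y\rho_-+y\rho_+$, with $\rho_\pm=(Y\pm\Lambda)/2$. Hence
\begin{equation}
f_i(0)=4h_i\Lambda^3\int_0^1dy\,\frac{(y\bar y)^{1-u}}{(\bar y\rho_-+y\rho_+)^2}.
\end{equation}
At $u=0$ we have $\Lambda I_0=\ln(\rho_+/\rho_-)$, which gives $f_i(0)=\Lambda h_i(4YI_0-8)$. Eq.~(\ref{virt}) gives $v_i=h_i(4YI_0-8-2g_{i,0})$, with $g_{i,0}=-6,0,2,1$ for $i=S,V,T,I$. The infrared poles cancel, and the remaining pole $-g_{i,0}\Lambda h_i/u$ is the one removed in Eq.~(\ref{series}).

\section{The leading renormalon and the massless limit}
\label{app:chk}

We first derive Eq.~(\ref{ren}), with $M=1$. The parts proportional to $h_i$ depend only on $m^2$, and in them we take $m>0$.

The real part has a pole $\frac2\pi f_i'(0)/(1-2u)$. The terms with $\kappa$ or $D_i$ in Eq.~(\ref{real}) enter $f_i$ only at $\mathcal O(x^2)$ and do not contribute. We expand the other terms to first order in the gluon energy, using $\int_0^1dy\,(y\bar y)^{-1/2}/(\bar y\rho_-+y\rho_+)=\pi/m$. The coefficients of $h_i/(1-2u)$ are
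\begin{align}
-\frac4{x^2}:&\quad-6\Lambda+\frac{8(Z-q^2)}\Lambda,&
-\frac{4m^2}{z^2}:&\quad\frac{6\Lambda}m+\frac{8m(Z+q^2)}\Lambda,\nonumber\\
\frac4x-\frac4z:&\quad8\Lambda\Big(1-\frac1m\Big),&
\frac{4Y}{xz}:&\quad-\frac{4Y\Lambda(1-m)}{m\Delta}.
\end{align}
Since $Z-q^2+m(Z+q^2)=(1-m)\Sigma$, they add up to $6\Lambda(1-1/m)$.

In the virtual part, $\cN/u\simeq4/[3(1-2u)]$ and $I_0=2(1+m)/(m\Sigma)$ at $u=1/2$. The first bracket of Eq.~(\ref{virt}) contributes $6\Lambda(1+1/m)-8\Lambda(1+m)/\Sigma$ in the same units. Adding the derivative terms of Eq.~(\ref{virt}), we get
\begin{equation}
(1-2u)\,\cB_i\to\Big[12-\frac{8(1+m)}\Sigma\Big]\Lambda h_i-4\Lambda\big(\partial_M+\partial_{|m|}\big)h_i .
\end{equation}
This is Eq.~(\ref{ren}), because $(\partial_M+\partial_m)\Lambda=2(M+m)\Lambda/\Sigma$.

Next set $m=q^2=0$ and $M=1$, continuing from $u<0$. Then $m^{-2u}=0$, $I_0=-1/u$ and $I_1=1/(1-u)$. With $x=z+t-zt$, the phase space is $0<z,t<1$ and $\kappa<zt$. The real integrals reduce to Beta functions and to
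\begin{equation}
w(s)=\int_0^1\!\!\int_0^1\frac{dz\,dt\,(zt)^s}{z+t-zt}=\zeta_2-4\zeta_3s+\dots,\qquad w(1)=2\zeta_2-3 .
\end{equation}
Through $\mathcal O(u)$, Eq.~(\ref{ps}) gives for the separate terms of $\cR_i$
\begin{align}
\cE:&\quad\frac2{u^2}+\frac6u+15-4\zeta_2+u\Big(\frac{37}2+2\zeta_2-8\zeta_3\Big),\nonumber\\
\cR_S-h_S\cE:&\quad-\frac1{2u}-\frac54+u\Big(3\zeta_2-\frac{55}8\Big),\nonumber\\
\cR_T-h_T\cE:&\quad-\frac1u-\frac{13}6+u\Big(4\zeta_2-\frac{323}{36}\Big).
\end{align}
Adding the virtual part, with $h_S=1/2$ and $h_T=1$, we find
\begin{align}
\cB_S/h_S&=\frac6u+8-8\zeta_2+u\Big(-\frac32+10\zeta_2-12\zeta_3\Big),\nonumber\\
\cB_T/h_T&=-\frac2u+\frac{13}3-8\zeta_2+u\Big(\frac{59}{18}-8\zeta_2-12\zeta_3\Big).
\end{align}
For the tensor current at $\mu=M$, Eq.~(\ref{series}) gives
\begin{equation}
c_{T,0}=\frac{16}3-\frac{4\pi^2}3,\qquad-\frac43c_{T,1}=-\frac{251}{27}+\frac{128\pi^2}{27}+16\zeta_3 .
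\end{equation}
These are the coefficients $X_1/C_F$ and $X_L$ of $b\to s\gamma$ in \cite{Blokland}. The product $\bar m_b^2H_S$ describes $t\to bW$ for $m_W\to0$. Its coefficients, normalized to the tree level, are
\begin{equation}
c_0=5-\frac{4\pi^2}3,\qquad-\frac1{12}c_1=-\frac49+\frac{23\pi^2}{108}+\zeta_3 ,
\end{equation}
in agreement with \cite{CM}.

\end{document}
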